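\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\mD}{\mathcal D}
\newcommand{\mV}{\mathcal V}
\newcommand{\mT}{\mathcal T}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\wt}{\omega{\cdot}t}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\mh}{\mathfrak h}
\newcommand{\ml}{\mathfrak l}
\newcommand{\mm}{\mathfrak m}
\newcommand{\muk}{\mathfrak u}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Early warning and delay of critical transitions]
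{Sharp laws for the early warning and the delay of critical transitions in scalar nonautonomous d-concave ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper determines how a critical transition is announced, and how late it occurs, at an endpoint of an S-shaped bifurcation diagram of a d-concave equation $x'=h(t,x)+\lb$. For every stationary forcing, the susceptibility of the attractor before the bifurcation is comparable to an integral transform of the rate of collapse after it. For every $C^2$ quasiperiodic forcing with a badly approximable vector of $d\ge2$ frequencies, an overshoot of size $s$ can be survived only for a time $O(s^{-(d-1)/2})$, and a drift of speed $\ep$ causes tipping with delay $O(\ep^{2/(d+1)})$. Susceptibility and variance always diverge if $d=2$, and they do so for almost every frequency vector if $d=3$. Both exponents, and the threshold $d=3$ for the susceptibility, are optimal. This follows from an asymptotically exact tipping criterion for slow Diophantine forcing with a nondegenerate minimum. In that setting the bifurcation is nonsmooth, as Fuhrmann expected, and for $d\ge6$ neither the recovery rate, the susceptibility nor the variance has a singularity at it.
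\end{abstract}
\maketitle

\section{Introduction}
Much of the practical use of bifurcation theory in the study of critical transitions rests on three laws of the autonomous fold. At distance $\delta$ before the fold, the recovery rate vanishes like $\delta^{1/2}$, while the susceptibility of the equilibrium and its variance under weak noise grow like $\delta^{-1/2}$. These are the classical early-warning signals \cite{kuehn,scheffer}. An overshoot of size $s$ beyond the fold can be survived for a time of order $s^{-1/2}$, which is the inverse-square law of \cite{rks}. And if the parameter drifts with speed $\ep$, the transition is delayed by an amount of order $\ep^{2/3}$ \cite{haberman,mr}. The purpose of this article is to find what replaces these laws when the underlying equation depends on time.

We consider families
\begin{equation}\label{eq:1hull}
 x'=\mh(\wt,x)+\lb\,,\qquad \w\in\W\,,
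\end{equation}
over a compact base flow, where $\mh$ is coercive and $\mh_{xxx}<0$. Their qualitative theory is due to Due\~nas, N\'u\~nez and Obaya \cite{dno1,dno5,dno}. In \cite{dno} these authors introduce jump bifurcations in order to single out the parameter values that can trigger a critical transition. They show that the two endpoints of an S-shaped diagram are of this type, and they simulate a temporary overshoot for a cubic equation with quasiperiodic forcing. Tracking results for slow parameter shifts appear in \cite{loos}, and the dependence of the outcome of an overshoot on its speed is studied in \cite{dlo}. These works do not give scaling laws.

The obstacle is that a nonautonomous fold may be nonsmooth: attractor and repeller may collide while remaining distinct almost everywhere \cite{aj,fuhrmann,no}. Remo, Fuhrmann and J\"ager \cite{rfj} showed that the recovery rate then stays away from zero. Scaling laws at such a collision are known for certain one-frequency Schr\"odinger cocycles \cite{bs,ft}, and slow passage under periodic forcing is analyzed by asymptotic expansions in \cite{zke}. We are not aware of earlier laws for the overshoot or the delay at a nonsmooth fold, nor of estimates valid for all folds of a given quasiperiodic class.

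Our first result, Theorem \ref{th:3main}, holds for any base flow and any invariant measure. Let $\rho(s)$ be the frequency of collapses at overshoot $s$ when the state is reset after each of them. Then the mean susceptibility at distance $\delta$ before the fold satisfies
\[
 \chi(\delta)\asymp 1+\int_0^{\bar s}\frac{\rho(s)}{(s+\delta)^2}\,ds\,,
\]
and the mean variance is at least a constant times $\chi(\delta)$. So the strength of the warning is determined by how fast the system collapses afterwards.

The second result, Theorem \ref{th:4main}, bounds the survival time for every $C^2$ quasiperiodic forcing with $d\ge2$ frequencies. It does not require knowing whether the fold is smooth. For badly approximable frequency vectors it gives
\[
 \text{survival time}\le C s^{-(d-1)/2}\,,\qquad
 \text{delay}\le C\ep^{2/(d+1)}\,.
\]
It also implies that susceptibility and variance diverge at every fold if $d=2$, and at every fold for almost all frequency vectors if $d=3$.

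The third result, Theorems \ref{th:5main} and \ref{th:5laws}, shows that these bounds are attained by a large and natural class of equations: those with a slow additive Diophantine forcing that has a unique nondegenerate minimum. We prove that tipping occurs, up to a negligible error, when the phase enters an ellipsoid of size $\sqrt s$. Hence $\rho(s)$ is asymptotic to a constant times $s^{(d-1)/2}$, and the inverse-square and two-thirds laws fail for $d\ge3$. The susceptibility is bounded for $d\ge4$, and the variance is bounded for $d\ge6$. The class includes the bistable equation $x'=x-x^3+\lb$ forced by a sum of slow cosines of moderate amplitude. The fold is always nonsmooth in this class. Fuhrmann \cite{fuhrmann} proved nonsmoothness for a Riccati equation forced by a radial bump function, and stated the expectation that any $C^2$ forcing with a unique nondegenerate extremum would do. This is confirmed in Remark \ref{rm:5fuhrmann}.

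Several ideas come from spectral theory. For a Riccati equation, $\rho$ plays the role of the integrated density of states, and the formula for $\chi$ is a nonlinear substitute for the differentiated Thouless formula \cite{jm}. One step of Section \ref{sec:4} is a nonlinear form of IMS localization \cite{cfks}. The induction of Section \ref{sec:5} belongs to the tradition of multiscale arguments near the bottom of a quasiperiodic spectrum \cite{bjerklov,fsw,gsv,sinai}, which also suggest the exponent $(d-1)/2$ in the linear case. Here concavity takes the place of linearity, and no result from those works is used.

The paper is organized as follows. Section \ref{sec:2} defines concave folds and shows that each endpoint of an S-shaped diagram is one. Section \ref{sec:3} relates the early-warning signals to the collapse rate. Section \ref{sec:4} contains the bounds for general quasiperiodic forcing. Section \ref{sec:5} proves their optimality and ends with a cubic example.

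\section{Preliminaries and some previous results}\label{sec:2}
Let $(t,\w)\mapsto\wt$ be a continuous flow on a compact metric space $\W$, let $\PP$ be an invariant Borel probability measure, and write $\av F:=\int_\W F\,d\PP$. A prime on a function defined on $\W$ denotes its derivative along the flow, so that $\av{F'}=0$ if $F$ and $F'$ are continuous. A {\em copy of the base\/} is a continuous function on $\W$ that solves the equations along the base orbits. It is {\em hyperbolic attractive\/} (resp.~{\em repulsive}) if it is uniformly exponentially stable as time increases (resp.~decreases).

The letters $c$ and $C$ denote positive constants that may change from line to line, and $A\asymp B$ means $cB\le A\le CB$. Divided differences in the state variable are written $f[x_1,x_2]$ and $f[x_1,x_2,x_3]$.

\subsection{Concave folds and safe intervals}
Let $\X:=[x_-,x_+]$ and $W:=x_+-x_-$. We consider a family
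\begin{equation}\label{eq:2fold}
 x'=f(\wt,x,s)\,,\qquad \w\in\W\,,\quad |s|\le\bar s\,,
\end{equation}
where $f$, $f_x$, $f_{xx}$ and $f_s$ are continuous near $\W\times\X\times[-\bar s,\bar s]$. The parameter $s$ is the {\em overshoot}.

\begin{defi}
The family \eqref{eq:2fold} is a {\em concave fold\/} if
\begin{enumerate}[leftmargin=30pt,label=\rm{\bf f\arabic*}]
\item\label{f1} there is $K\ge1$ such that $-f_{xx}/2$ and $-f_s$ take values in $[1/K,K]$,
\item\label{f2} $f(\w,x_\pm,s)<0$ for all $\w$ and $s$,
\item\label{f3} for $s=0$ every equation has an entire solution in $\X$, while for each $s>0$ some equation has none.
\end{enumerate}
\end{defi}

The overshoot is also allowed to be a continuous function of $t$. Given $\w$ and the overshoot, a compact interval $I=[t_0,t_1]$ is {\em safe\/} if some solution stays in $\X$ on $I$. Otherwise it is a {\em collapse interval}: the solution starting at $x_+$ at time $t_0$ leaves $\X$ through $x_-$. Safety passes to subintervals, to smaller overshoots and to limits. An equation has an entire solution in $\X$ if and only if all its intervals are safe.

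On a safe interval, let $U^I$ and $M^I$ be the solutions with $U^I(t_0)=x_+$ and $M^I(t_1)=x_-$, and put $D^I:=U^I-M^I$. Suppose that $y\colon I\to\X$ is a {\em lower solution}, that is, it is piecewise $C^1$, satisfies $y'\le f$, and only jumps downwards. Then comparison shows that $I$ is safe and $M^I\le y\le U^I$.

\begin{lema}\label{lm:2basic}
Assume \ref{f1} and \ref{f2}. Let $m<u$ be solutions in $\X$ on $J=[t_0,t_1]$, and let $D:=u-m$ and $\Lambda:=\int_JD\,dt$. Then,
\begin{itemize}[leftmargin=24pt]
\item[\rm(i)] $\exp\int_J f_x(u)\,dt\le \big(D(t_1)/D(t_0)\big)\,e^{-\Lambda/K}$;
\item[\rm(ii)] $U^J(t_1)-u(t_1)$ and $m(t_0)-M^J(t_0)$ are at most $We^{-\Lambda/K}$;
\item[\rm(iii)] $\Lambda\ge\int_JD^J\,dt-2K\log(W/\min_JD)$.
\end{itemize}
In addition,
\begin{itemize}[leftmargin=24pt]
\item[\rm(iv)] if $|I|\ge1$, $I$ is safe for a constant overshoot $s_1$, and $s(t)\le s_1-\eta$ with $\eta>0$, then $D^I\ge c\eta$ on $I$ for the overshoot $s(t)$. The constant $c$ only depends on $K$ and $\sup|f_x|$.
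\end{itemize}
\end{lema}
\begin{proof}
We have
\begin{equation}\label{eq:2logD}
 (\log D)'=f[m,u]=f_x(u)+b_0D\,,\qquad b_0:=-f[m,u,u]\in[1/K,K]\,,
\end{equation}
which gives (i). For three solutions $x_1<x_2<x_3$ and $b:=-f[x_1,x_2,x_3]\in[1/K,K]$,
\begin{equation}\label{eq:2three}
 \Big(\log\frac{x_3-x_1}{x_2-x_1}\Big)'=-b\,(x_3-x_2)\,,\qquad
 \Big(\log\frac{x_3-x_1}{x_3-x_2}\Big)'=b\,(x_2-x_1)\,.
\end{equation}
Both logarithms are nonnegative. Integrating the second identity for $(m,u,U^J)$ and the first for $(M^J,m,u)$ gives (ii). The two opposite choices give $\int_J(U^J-u)\le K\log(W/D(t_0))$ and $\int_J(m-M^J)\le K\log(W/D(t_1))$, and hence (iii).

For (iv), let $y$ be a solution in $\X$ for $s_1$. Then $M^I\le y\le U^I$ and $(U^I-y)'\ge-C(U^I-y)+\eta/K$. So $U^I-y\ge c\eta$ on the right half of $I$. Symmetrically, $y-M^I\ge c\eta$ on the left half.
\end{proof}

For the overshoot $-\delta$ with $0\le\delta<\bar s$, we define
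\[
 u_\delta(\w):=\lim_{T\to\infty}U^{[-T,0]}(0)\,,\quad
 m_\delta(\w):=\lim_{T\to\infty}M^{[0,T]}(0)\,,\quad D_\delta:=u_\delta-m_\delta\,.
\]
These give the largest and the smallest entire solutions in $\X$. By \ref{f2} they stay at distance at least $c$ from $x_\pm$, and $D_\delta$ increases with $\delta$.

If $\delta>0$, then $D_\delta\ge c\delta$ by (iv), and the limits are uniform by (ii). By (i) and its time reversal, $u_\delta$ and $m_\delta$ are an attractive and a repulsive hyperbolic copy of the base. In particular, $u_\delta$ is $C^1$ in $\delta$, and $v:=\partial_\delta u_\delta$ is the bounded solution of $v'=f_x(u_\delta)v-f_s$. The fold is {\em nonsmooth\/} if $D_0>0$ almost everywhere.

\begin{defi}
For $0<\delta<\bar s$, let $V$ be the bounded solution of $V'=2f_x(u_\delta)V+1$. The {\em recovery rate}, the {\em susceptibility\/} and the {\em variance\/} are
\[
 \gamma(\delta):=-\av{f_x(u_\delta)}\,,\qquad
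 \chi(\delta):=\frac{d}{d\delta}\av{u_\delta}=\av v\,,\qquad
 \mV(\delta):=\av V\,.
\]
For $s\ge0$, let $N(s,I)$ be the largest number of nonoverlapping collapse intervals contained in $I$, as a function of $\w$. The {\em collapse rate\/} is
\begin{equation}\label{eq:2rho}
 \rho(s):=\lim_{T\to\infty}\frac{\av{N(s,[0,T])}}T=\sup_{T>0}\frac{\av{N(s,[0,T])}}T\,.
\end{equation}
\end{defi}
Thus $V$ is the stationary variance of the linearized equation driven by unit white noise. The function $N$ is lower semicontinuous in $(\w,s)$ and superadditive in $I$, and collapse intervals have length at least $c$. This justifies \eqref{eq:2rho}. The function $\rho$ is bounded and nondecreasing.

Slow drift is described by the {\em transition equation}
\[
 x'=f\big(\wt,x,\max\{\ep t,-\bar s/2\}\big)\,,\qquad t\le\bar s/\ep\,.
\]
The {\em tipping time\/} $t_\ep(\w)$ is the time at which the solution that equals $u_{\bar s/2}(\wt)$ in the remote past reaches $x_-$. We set $t_\ep:=\bar s/\ep$ if it never does. For $T\le\bar s/\ep$, we have $t_\ep\ge T$ if and only if every interval ending at $T$ is safe. The {\em delay\/} is $\ep t_\ep$.

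\subsection{S-shaped bifurcation diagrams}
Assume that $\W$ is connected, that $\mh$ has three continuous derivatives in $x$, that $\mh_{xxx}<0$, and that $\pm\mh\to-\infty$ uniformly as $x\to\pm\infty$. We use the following facts from \cite[Theorems 3.5 and 3.7]{dno}, which build on \cite{dno5}.

If \eqref{eq:1hull} has a repulsive hyperbolic copy of the base for some $\lb$, then the set of all such $\lb$ is a bounded interval $(\lb_-,\lb^+)$. On this interval there are three hyperbolic copies $\ml_\lb<\mm_\lb<\muk_\lb$, which vary continuously with $\lb$. The outer ones are attractive, increase strictly with $\lb$, and delimit the global attractor. The middle one is the only repulsive one and decreases strictly with $\lb$. The diagram is then called {\em S-shaped}.

We only treat $\lb_-$, since $\lb^+$ is reduced to it by the change $x\mapsto-x$. The substitution below is a form of the classical cross-ratio argument for equations with $\mh_{xxx}<0$.

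\begin{prop}\label{pr:2reduction}
Let the diagram be S-shaped, fix $\lb_1\in(\lb_-,\lb^+)$, and let $\ml<\mm<\muk$ be the three copies for $\lb_1$. The change of variables
\[
 z=\frac{(x-\mm)(\muk-\ml)}{(x-\ml)(\muk-\mm)}\,,\qquad s=\lb_--\lb
\]
turns \eqref{eq:1hull} into a concave fold with $\X=[0,1]$, for any $\bar s\in(0,\lb_1-\lb_-)$. The copy $\muk_{\lb_-+\delta}$ becomes $u_\delta$. Its recovery rate is unchanged, and its susceptibility and variance change by factors bounded above and below. If the base is a linear flow on $\T^d$ and $\mh\in C^2(\T^d\times\R)$, then $f$ is $C^2$.
\end{prop}
\begin{proof}
Let $y:=x-\ml$, $k(y):=\mh(\w,\ml+y)-\mh(\w,\ml)$ and $w:=-1/y$. Then $w'=F(w)+(\lb-\lb_1)w^2$, where $F(w):=w^2k(-1/w)$ satisfies
\[
 F_{ww}=y^2k_{yy}-2yk_y+2k=\int_0^y r^2k_{yyy}(r)\,dr<0\,.
\]
Let $w_0<w_1<0$ correspond to $\mm$ and $\muk$. Then $z=(w-w_0)/(w_1-w_0)$, and
\[
 z'=\frac{F(w)-(1-z)F(w_0)-zF(w_1)+(\lb-\lb_1)w^2}{w_1-w_0}\,.
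\]
Since $\lb<\lb_1$, conditions \ref{f1} and \ref{f2} follow by compactness.

For $\lb\in(\lb_-,\lb_1)$ we have $\mm<\muk_\lb<\muk$. Letting $\lb\downarrow\lb_-$ gives the first half of \ref{f3}. If the second half failed, Lemma \ref{lm:2basic} would provide, as above, a repulsive hyperbolic copy for $\lb=\lb_-$, and there is none. The assertions on $\gamma$, $\chi$ and $\mV$ hold because $\partial z/\partial x\asymp1$.

Finally, over the flow $\theta+\nu t$ on $\T^d$, we apply the implicit function theorem to the $C^2$ map $(\theta,x)\mapsto x'-\mh(\theta+\nu\,\cdot\,,x)-\lb_1$ from $\R^d\times C^1_b(\R)$ to $C_b(\R)$. It shows that the hyperbolic copies $\ml$, $\mm$ and $\muk$ are $C^2$, and hence so is $f$.
\end{proof}
In the original variable, a collapse takes a solution from $\muk$ to a position below $\mm$, which it cannot cross again while $\lb\le\lb_1$. So a collapse is a critical transition to the lower state, and all the results on concave folds apply to both endpoints of an S-shaped diagram.

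\section{Early-warning signals and the collapse rate}\label{sec:3}
In this section the base flow and the invariant measure are arbitrary.

\begin{teor}\label{th:3main}
For every concave fold, and uniformly in $\delta\in(0,\bar s)$,
\begin{gather*}
 \chi(\delta)\asymp1+\int_0^{\bar s}\frac{\rho(s)}{(s+\delta)^2}\,ds\,,\qquad
 \gamma(\delta)\asymp\av{D_\delta}\,,\\
 c\,\chi(\delta)\le\mV(\delta)\le C+C\int_0^{\bar s}\frac{\rho(s)}{(s+\delta)^3}\,ds\,.
\end{gather*}
In particular, $\chi(\delta)\to\infty$ as $\delta\downarrow0$ if $\int_0^{\bar s}\rho(s)s^{-2}ds=\infty$, and $\chi$ is bounded otherwise.
\end{teor}
\begin{proof}
We fix $\delta$ and drop it from $u$, $m$ and $D$.

{\sc Step 1}. We express the three signals in terms of $D$. Let $Y:=V/D^2$. By \eqref{eq:2logD},
\[
 (v/D)'=-f_s/D-b_0v\,,\qquad Y'=D^{-2}-2b_0DY\,.
\]
Averaging \eqref{eq:2logD} and these two identities gives
\begin{equation}\label{eq:3moments}
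 \gamma\asymp\av D\,,\qquad \chi\asymp\av{D^{-1}}\ge 1/W\,,\qquad
 \mV\le W\av{V/D}\le C\av{D^{-2}}\,.
\end{equation}
Averaging $(Y^{2/3})'$ gives $\av{V^{-1/3}D^{-4/3}}\le2K\av{V^{2/3}D^{-1/3}}$. Using H\"older's inequality twice,
\[
 \av{D^{-1}}\le\av{V^{-1/3}D^{-4/3}}^{3/4}\,\mV^{1/4}
 \le C\,\mV^{3/4}\av{D^{-1}}^{1/4}\,.
\]
Hence $\chi\le C\mV$.

{\sc Step 2}. We locate the collapse intervals. Fix $\w$, and divide $\R$ into consecutive intervals $J_j$ with $\int_{J_j}D\,dt=1$, which we call {\em cells}. Their lengths lie between $1/W$ and $\ell:=C/\delta$. Put $w_j:=\int_{J_j}dt/D$.

Let $s\in[0,\bar s]$ and $\varsigma:=s+\delta$. If $x$ is a solution in $\X$ for the overshoot $s$, then $\kappa:=(x-m)/D$ satisfies
\begin{equation}\label{eq:3kappa}
 \kappa'=b\,\kappa(1-\kappa)\,D-e\,\varsigma/D\,,\qquad b(t),\,e(t)\in[1/K,K]\,.
\end{equation}
Here $b=-f[m,x,u]$, computed for the overshoot $-\delta$, and $-e$ is a mean value of $f_s$. We claim that there are constants $c_1$ and $C_1$ such that
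\begin{itemize}[leftmargin=24pt]
\item[(a)] if $\varsigma w_j\ge C_1$, then $J_{j-1}\cup J_j\cup J_{j+1}$ is a collapse interval;
\item[(b)] every collapse interval overlaps a cell with $\varsigma w_j\ge c_1$;
\item[(c)] $J_j$ contains at most $C\sqrt{\varsigma w_j}$ nonoverlapping collapse intervals.
\end{itemize}

For (a), suppose that a solution stays in $\X$ on the three cells. Take $\int D\,dt$ as the new time, so that each cell has length one. While $\kappa>1$, its derivative is at most $-(\kappa-1)^2/K$, so $\kappa\le1+K$ at the end of $J_{j-1}$. At the end of $J_j$ we have $\kappa\le1+K+K/4-\varsigma w_j/K$, which is less than $-K$ if $C_1$ is large. From then on, the derivative is at most $-\kappa^2/K$. So $\kappa$ blows up within $J_{j+1}$, which is impossible.

For (b), the collapsing solution goes from $\kappa>1$ to $\kappa<0$. Hence there is a subinterval $I'$ on which $\kappa$ goes from $1/2$ to $1/4$ and stays between these values. By \eqref{eq:3kappa},
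\[
 K\varsigma\int_{I'}\frac{dt}D\ge\frac14+\frac3{16K}\int_{I'}D\,dt\,.
\]
Since $I'$ overlaps at most $2+\int_{I'}D\,dt$ cells, (b) follows.

For (c), let $I=[t_0,t_1]\subseteq J_j$ be a collapse interval and let $d_I:=\int_ID\,dt$. Since $|I|\ge c$ and $|(\log D)'|\le C$, we have $D(t_0)\le Cd_I$. Also $x_+-m\ge c$. So the solution starting at $x_+$ has $\kappa(t_0)\ge A:=\max\{1,c_2/d_I\}$ for some constant $c_2\le1/(2K)$. Integrating \eqref{eq:3kappa} over a passage from $A$ to $0$ within $[0,A]$ gives
\[
 K\varsigma\int_I\frac{dt}D\ge A-KA(A-1)\,d_I\ge\frac A2\,.
\]
Thus $1\le C\big(\varsigma\,d_I\int_Idt/D\big)^{1/2}$. Summing over the intervals and using the Cauchy--Schwarz inequality proves (c).

{\sc Step 3}. All sums below run over the cells that meet $[0,T]$. At most two nonoverlapping intervals can overlap a cell without being contained in it. So (b) and (c) give
\[
 N(s,[0,T])\le C\sum_{\varsigma w_j\ge c_1}\sqrt{\varsigma w_j}\,.
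\]
Since $\int_{c_1/w}^\infty\sqrt{\varsigma w}\,\varsigma^{-2}d\varsigma=Cw$, we obtain
\[
 \int_0^{\bar s}\frac{N(s,[0,T])}{(s+\delta)^2}\,ds\le C\sum w_j\le C\int_{-\ell}^{T+\ell}\frac{dt}D\,.
\]
Averaging, dividing by $T$ and using Fatou's lemma, we get $\int_0^{\bar s}\rho(s)(s+\delta)^{-2}ds\le C\av{D^{-1}}$.

Conversely, there is no collapse for $s=0$, so (a) gives $\delta w_j<C_1$. Hence, for $k=1,2$,
\[
 w_j^k\le C+C\int_0^{\bar s}\frac{\mathbf 1_{\{(s+\delta)w_j\ge C_1\}}}{(s+\delta)^{k+1}}\,ds\,.
\]
There are at most $WT+2$ cells in the sum. By (a), at most $3N(s,[-2\ell,T+2\ell])$ of them satisfy $(s+\delta)w_j\ge C_1$. Moreover, $1/D\le Cw_j$ on $J_j$, because $\log D$ is Lipschitz and $|J_j|\ge1/W$. So $\int_{J_j}D^{-k}dt\le Cw_j^k$. Summing, averaging and using \eqref{eq:2rho}, we obtain
\[
 \av{D^{-k}}\le C+C\int_0^{\bar s}\frac{\rho(s)}{(s+\delta)^{k+1}}\,ds\,,\qquad k=1,2\,.
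\]
Together with \eqref{eq:3moments}, this completes the proof.
\end{proof}
For an autonomous fold, $\rho(s)\asymp s^{1/2}$, and the theorem gives the classical $\chi(\delta)\asymp\delta^{-1/2}$.

\section{Universal bounds for quasiperiodic forcing}\label{sec:4}
From now on, $\W=\T^d=\R^d/\Z^d$ with $d\ge2$, and $\PP$ is the Lebesgue measure. In this section the flow is $\theta+\nu t$, where $\nu$ has rationally independent components, and $f$ is $C^2$. We define
\[
 \alpha(R):=\min\{|k\cdot\nu|\;:\;k\in\Z^d,\ 0<|k|\le R\}\,,\qquad R\ge1\,.
\]
Dirichlet's theorem gives $\alpha(R)\le CR^{1-d}$. The vector $\nu$ is {\em Diophantine with exponent $\tau$\/} if $\alpha(R)\ge cR^{-\tau}$, and {\em badly approximable\/} if this holds with $\tau=d-1$. It is {\em nonsingular\/} if $\limsup_{R\to\infty}R^{d-1}\alpha(R)>0$.

Almost every $\nu$ is nonsingular and Diophantine with every exponent $\tau>d-1$. If $d=2$, every $\nu$ is nonsingular, by the theory of continued fractions. A basis of a real number field of degree $d$ is badly approximable. See \cite{cassels} for these facts.

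\begin{teor}\label{th:4main}
For every $C^2$ concave fold over $\theta+\nu t$ there is $C$ such that, for all $\theta\in\T^d$ and $s\in(0,\bar s]$, every interval of length
\[
 L(s):=C/\alpha(C/\sqrt s)
\]
is a collapse interval. In particular, $\rho(s)\ge1/L(s)$.
\end{teor}
The proof uses a known estimate on the filling time of a linear flow (see \cite{bbb}). We include a short argument for it.

\begin{lema}\label{lm:4fill}
There is $C_0=C_0(d)$ such that $\{\nu t:|t|\le C_0/\alpha(R)\}$ is $(C_0/R)$-dense in $\T^d$ for all $R\ge1$.
\end{lema}
\begin{proof}
Let $\phi\ne0$ be a real Schwartz function on $\R^{d+1}$ whose Fourier transform is supported in the open ball of radius $1/2$. Choose $C_0$ so that $F(w):=(C_0^2-|w|^2)\phi(w)^2$ has positive integral. The periodic function
\[
 \theta\mapsto\sum_{k\in\Z^d}\int_\R F\big(R(\theta+\nu t-k),\alpha(R)t\big)\,dt
\]
has Fourier coefficients $R^{-d}\alpha(R)^{-1}\hat F\big(j/R,-j\cdot\nu/\alpha(R)\big)$, which vanish for $j\ne0$. So it is a positive constant. Hence, for each $\theta$, the integrand is positive for some $k$ and $t$, and this proves the assertion.
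\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4main}]
By \ref{f1}, there is $K_1>0$ such that $f(\theta,x,s)-K_1|\theta|^2$ is concave in $(\theta,x)\in\R^d\times\X$ for every $s$. Choose $r:=c\sqrt s$ and $\ell:=C/\sqrt s$ so that
\begin{equation}\label{eq:4choice}
 9K_1r^2+\frac{K\pi^2}{4\ell^2}\le\frac s{2K}\,,
\end{equation}
and let $T:=2C_0/\alpha(C_0/r)$. Since $\alpha$ is nonincreasing and $\alpha(R)\le C/R$, we have $T+2\ell\le L(s)$ for a suitable constant in $L$. We assume for contradiction that, for some phase $\theta_0$, a solution $x$ with overshoot $s$ stays in $\X$ on $[0,T+2\ell]$.

{\sc Step 1}. We transfer survival to every phase $\theta$. By Lemma \ref{lm:4fill}, the points $\xi\in\R^d$ such that $\theta+\xi\equiv\theta_0+\nu t$ for some $t\in[0,T]$ form an $r$-dense subset of $\R^d$. Those with $|\xi|\le3r$ meet every open half-space whose boundary contains $0$. So $0$ is a convex combination $\sum c_i\xi_i$ of some of them, with associated times $t_i\in[0,T]$. The function $y(t):=\sum c_ix(t+t_i)$ takes values in $\X$ on $[0,2\ell]$, and the joint concavity gives
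\begin{equation}\label{eq:4sub}
 y'=\sum c_if\big(\theta+\nu t+\xi_i,x(t+t_i),s\big)\le f(\theta+\nu t,y,s)+9K_1r^2\,.
\end{equation}

{\sc Step 2}. We extend survival to all times. Fix $\theta$. By Step 1, for each $j\in\Z$ there is a function $y_j$ with values in $\X$ that satisfies the inequality \eqref{eq:4sub} on $[(j-1)\ell,(j+1)\ell]$. On $[j\ell,(j+1)\ell]$ we put
\[
 y:=y_j\cos^2\phi+y_{j+1}\sin^2\phi\,,\qquad\phi:=\pi(t-j\ell)/(2\ell)\,.
\]
With $Z:=(y_{j+1}-y_j)\sin\phi\cos\phi$, conditions \ref{f1} and \eqref{eq:4choice} yield
\[
 y'\le f(\theta+\nu t,y,s)+9K_1r^2-\frac{Z^2}K+\frac{\pi Z}\ell
 \le f(\theta+\nu t,y,s/2)\,.
\]
So every equation has an entire lower solution in $\X$ for the overshoot $s/2$. This contradicts \ref{f3}.
\end{proof}

\begin{coro}\label{co:4laws}
Consider any $C^2$ concave fold over $\theta+\nu t$.
\begin{itemize}[leftmargin=24pt]
\item[\rm(i)] If $\nu$ is Diophantine with exponent $\tau$, then no solution survives an overshoot $s$ for a time $Cs^{-\tau/2}$, and $\ep t_\ep(\theta)\le C\ep^{2/(\tau+2)}$ for all $\theta$ and all small $\ep$. For badly approximable $\nu$, these exponents are $-(d-1)/2$ and $2/(d+1)$.
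\item[\rm(ii)] If $d=2$, or if $d=3$ and $\nu$ is nonsingular, then $\chi(\delta)\to\infty$ and $\mV(\delta)\to\infty$ as $\delta\downarrow0$.
\end{itemize}
\end{coro}
\begin{proof}
(i) We have $L(s)\le Cs^{-\tau/2}$. The interval $[s/\ep,s/\ep+L(s)]$ is a collapse interval for the transition equation, so $\ep t_\ep\le s+\ep L(s)$. Take $s=\ep^{2/(\tau+2)}$.

(ii) There is a sequence $s_n\downarrow0$ with $\rho(s_n)\ge cs_n$. Since $\rho$ is nondecreasing, $\int_{s_n}^{2s_n}\rho(s)s^{-2}ds\ge c/2$. So $\int_0^{\bar s}\rho(s)s^{-2}ds=\infty$, and Theorem \ref{th:3main} applies.
\end{proof}

\section{An exact tipping criterion for slow forcing and the optimality of the bounds}\label{sec:5}
We now study
\begin{equation}\label{eq:5slow}
 x'=g(x)+p(\theta+\mu\nu t)+\lb\,,\qquad\theta\in\T^d\,,
\end{equation}
for a small fixed $\mu>0$. The hypotheses are
\begin{enumerate}[leftmargin=30pt,label=\rm{\bf a\arabic*}]
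\item\label{a1} $g$ is $C^3$ near $\X$, $g''<0$ on $\X$, and $g$ attains its maximum on $\X$ at an interior point;
\item\label{a2} $p\in C^2(\T^d)$ attains its minimum at exactly one point, its Hessian $H$ there is positive definite, and $\max p-\min p<\max_\X g-g(x_\pm)$;
\item\label{a3} $\nu$ is Diophantine, with exponent $\tau\ge d-1$.
\end{enumerate}
After translations and constant rescalings of $x$, $\lb$, $\mu$ and $\nu$, we can assume that
\[
 g(0)=\max g=0\,,\quad g''(0)=-2\,,\quad p(0)=\min p=0\,,\quad H\nu\cdot\nu=2\,.
\]
For $\lb=0$, the constant $0$ is a lower solution. Let $\lb_c\le0$ be the least value of $\lb$ for which every equation has an entire solution in $\X$. With $s:=\lb_c-\lb$, the family is a concave fold, and $K$ and $\bar s$ can be chosen independently of $\mu$.

Let $q(\xi):=H\xi\cdot\xi/2$ and $\Sigma:=\{\xi\in\R^d:H\xi\cdot\nu=0\}$. The hyperplane $\Sigma$ is transversal to $\nu$. Given $\theta$, a time $t$ is a {\em visit to $\xi\in\Sigma$\/} if $\theta+\mu\nu t\equiv\xi$ modulo $\Z^d$. A visit to a subset of $\Sigma$ is a visit to one of its points.

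\begin{teor}\label{th:5main}
Assume \ref{a1}, \ref{a2} and \ref{a3}, and let $\mu$ be small enough. Then the fold of \eqref{eq:5slow} is nonsmooth, and there exist a point $\xi_*\in\Sigma$ and a positive definite quadratic form $Q$ on $\Sigma$ with the following property.

Let $\beta\in(0,1)$, let $S>0$ be small enough depending on $\beta$, and put $\ell_S:=S^{-1/(8\tau)}$. Let $s\colon\R\to[-S,S]$ be a continuous overshoot, and let $s^+(t)$ and $s^-(t)$ be its maximum and minimum on $[t-\ell_S,t+\ell_S]$. Then, for every $\theta$,
\begin{itemize}[leftmargin=24pt]
\item[\rm(i)] if $t$ is a visit to $\xi_*+\zeta$ with $Q(\zeta)\le s^-(t)-\beta S$, then $[t-\ell_S,t+\ell_S]$ is a collapse interval;
\item[\rm(ii)] if no interior point $t$ of an interval is a visit to a point $\xi_*+\zeta$ with $Q(\zeta)\le s^+(t)+\beta S$, then the interval is safe.
\end{itemize}
\end{teor}
We postpone the proof and first derive the scaling laws. Let $\mT_\ep(\theta)$ be the first time $t\ge0$ which is a visit to some $\xi_*+\zeta$ with $Q(\zeta)\le\ep t$, and let $a_\ep:=\ep^{-(d-1)/(d+1)}$.

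\begin{teor}\label{th:5laws}
Under the hypotheses of Theorem {\rm\ref{th:5main}},
\begin{itemize}[leftmargin=24pt]
\item[\rm(i)] $\rho(s)/s^{(d-1)/2}$ has a finite positive limit as $s\downarrow0$. In particular, $[0,T]$ is safe for the overshoot $s$ with probability at least $1-CTs^{(d-1)/2}$.
\item[\rm(ii)] As $\delta\downarrow0$, the recovery rate stays bounded away from $0$, and
\[
 \chi(\delta)\asymp\delta^{-1/2}\ \text{ if }d=2\,,\qquad
 \chi(\delta)\asymp\log(1/\delta)\ \text{ if }d=3\,,\qquad
 \chi(\delta)\asymp1\ \text{ if }d\ge4\,.
\]
If $d\ge6$, the variance is also bounded.
\item[\rm(iii)] For each $A>0$, $\min\{t_\ep/a_\ep,A\}-\min\{\mT_\ep/a_\ep,A\}\to0$ in probability as $\ep\downarrow0$, and
\[
 \limsup_{\ep\downarrow0}\PP\big(\ep t_\ep\le A\,\ep^{2/(d+1)}\big)\le CA^{(d+1)/2}\,.
\]
\end{itemize}
\end{teor}
So, for badly approximable $\nu$, both exponents in Corollary \ref{co:4laws}(i) are optimal. The divergence of the susceptibility in Corollary \ref{co:4laws}(ii) does not extend to any $d\ge4$.

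Both proofs use the following fact. Two different visits to a subset of $\Sigma$ of small diameter $r$ satisfy
\begin{equation}\label{eq:5return}
 |t-t'|\ge c\,\mu^{-1}r^{-1/\tau}\,.
\end{equation}
Indeed, with $\varrho:=\mu(t-t')$ there is $k\in\Z^d$ such that $\varrho\nu-k\in\Sigma$ and $|\varrho\nu-k|\le r$. Since $\nu\notin\Sigma$, we have $k\ne0$, and so $|k|\asymp|\varrho|$. Choose a nonzero integer vector $k'\perp k$ with $|k'|\le|k|$. Then $c|k|^{-\tau}|\varrho|\le|\varrho\,k'\cdot\nu|\le|k|r$, which gives \eqref{eq:5return}.

\begin{proof}[Proof of Theorem \ref{th:5laws}]
The map $(t,\zeta)\mapsto\zeta-\mu\nu t$ is a linear isomorphism from $\R\times\Sigma$ onto $\R^d$. So, for a Borel set $E\subset\R\times\Sigma$, the mean number of pairs $(t,\zeta)\in E$ such that $t$ is a visit to $\xi_*+\zeta$ is a fixed constant times the volume of $E$.

(i) Apply Theorem \ref{th:5main} to the constant overshoot $s=S$. Every collapse interval contains in its interior a visit with $Q(\zeta)\le(1+\beta)s$. Every visit with $Q(\zeta)\le(1-\beta)s$ is the center of a collapse interval of length $2\ell_s$, and these intervals are disjoint by \eqref{eq:5return}. Hence $\rho(s)$ lies between $c_*((1-\beta)s)^{(d-1)/2}$ and $c_*((1+\beta)s)^{(d-1)/2}$, where $c_*>0$ does not depend on $\beta$. The last assertion follows from \eqref{eq:2rho}.

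(ii) This follows from (i), Theorem \ref{th:3main} and $\av{D_\delta}\ge\av{D_0}>0$.

(iii) Let $\beta<1/2$ and $S:=(A+1)\ep a_\ep$, and let $s(t)$ be $\ep t$ truncated to $[-S,S]$. Then $\ep\ell_S=o(S)$, and so $s^\pm(t)=s(t)+o(S)$. The set
\[
 \{(t,\zeta):\ |t|\le S/\ep,\ |Q(\zeta)-\ep t|\le2\beta S\}
\]
has volume at most $C\beta S^{(d+1)/2}/\ep=C(A+1)^{(d+1)/2}\beta$. So it contains no visit, except for a set of phases of measure $O(\beta)$.

Take one of the remaining phases, and let $T:=\min\{\mT_\ep,Aa_\ep\}$. All visits at times $t<T$ satisfy $Q(\zeta)>s^+(t)+\beta S$. Since the actual overshoot is at most $s(t)$ for $t\le T$, Theorem \ref{th:5main}(ii) gives $t_\ep\ge T$. If $\mT_\ep\le Aa_\ep$, the visit at $\mT_\ep$ satisfies the hypothesis of Theorem \ref{th:5main}(i), so $t_\ep\le\mT_\ep+\ell_S$. As $\ell_S=o(a_\ep)$ and $\beta$ is arbitrary, the first assertion follows.

Finally, the set $\{(t,\zeta):t\le Aa_\ep,\ Q(\zeta)\le\ep t\}$ has volume $CA^{(d+1)/2}$. This bounds $\PP(\mT_\ep\le Aa_\ep)$, and the second assertion follows from the first one.
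\end{proof}

\subsection{The scales and the first step}
Until the construction of $\xi_*$, all constants are independent of $\mu$ and of the index $n$. We put
\[
 s_n:=\mu^{2^n}\,,\qquad T_n:=\mu^{-1}s_n^{-a}\,,\qquad a:=1/(20\tau)\,,\qquad n\ge0\,.
\]
Since $p(\theta)\ge c\operatorname{dist}(\theta,0)^2$, there is $R_0$ such that
\begin{equation}\label{eq:5away}
 g(x)+p(\theta)+\lb\ge\mu\quad\text{if }\ |x|\le\sqrt\mu\,,\ \ \lb\ge-3\mu\,,\ \
 \operatorname{dist}(\theta,0)\ge R_0\sqrt\mu\,.
\end{equation}
We fix $R$ large enough to have two properties. First, $q(\xi)\le12$ implies $|\xi|\le R$. Second, every time at which the phase is within $R_0\sqrt\mu$ of $0$ lies at distance less than $R/\sqrt\mu$ from a visit to $B_0:=\{\xi\in\Sigma:|\xi|\le R\sqrt\mu\}$.

We will construct closed balls $B_n\subset\Sigma$ of radius $R\sqrt{s_n}$ and center $\xi_n$, with $\xi_0=0$ and $\xi_{n+1}\in B_n$, such that
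\begin{itemize}[leftmargin=34pt]
\item[$(\mathrm A_n)$] for every $\theta$, an interval with no visit to $B_n$ in its interior is safe for the overshoot $s_n$.
\end{itemize}
Let $2B_n$ be the concentric ball of double radius. The sets $\mD_n:=2B_n\times[-s_n/2,s_n/2]$ are then nested. By \eqref{eq:5return} and $8a<1/(2\tau)$,
\begin{equation}\label{eq:5spacing}
 \text{different visits to $2B_n$ are more than $T_{n+3}$ apart.}
\end{equation}
By Lemma \ref{lm:2basic}(iv), an interval $I$ as in $(\mathrm A_n)$ with $|I|\ge1$ satisfies
\begin{equation}\label{eq:5gap}
 D^I\ge cs_n\ge2s_{n+1}\qquad\text{whenever }|s(t)|\le s_n/2\,.
\end{equation}

For the phase $\theta=\xi$ and a constant overshoot $s$, we define the {\em local gap\/}
\[
 \Gamma_n(\xi,s):=U^{[-T_n,0]}(0)-M^{[0,T_n]}(0)\,,
\]
provided that both intervals are safe. By \eqref{eq:5spacing}, property $(\mathrm A_n)$ ensures that $\Gamma_{n+1}$ and $\Gamma_{n+2}$ are defined and $C^2$ on $\mD_n$. The local gap decreases with $s$, and $\Gamma_n(\xi,0)\ge0$ by \ref{f3}. If $\Gamma_n(\xi,s)<0$, then $[-T_n,T_n]$ is a collapse interval.

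The substitution $x(t)\mapsto-x(-t)$ preserves the class \eqref{eq:5slow} and exchanges $U$ and $M$. So we only prove the statements on $U$.

The first scale is governed by Weber's equation. For $e>-3$, let $\psi_e$ be a nonzero solution of $\psi''=(r^2+e)\psi$ that decays at $-\infty$. It has no zeros on $(-\infty,0]$, since $3$ is the lowest Dirichlet eigenvalue of the harmonic oscillator on a half-line. The function $\Phi(e):=\psi_e'(0)/\psi_e(0)$ is smooth, and $\Phi'(e)=\psi_e(0)^{-2}\int_{-\infty}^0\psi_e^2\,dr>0$. Since $\psi_{-1}(r)=\exp(-r^2/2)$,
\[
 \Phi(-1)=0\,,\qquad\Phi'(-1)=\sqrt\pi/2\,.
\]

\begin{lema}\label{lm:5first}
Let $E_c:=\lb_c/\mu$. As $\mu\to0$, we have $E_c\ge-1-o(1)$, property $(\mathrm A_0)$ holds, and
\[
 \mu^{-1/2}\,\Gamma_1(\sqrt\mu\,\vartheta,\mu\varsigma)-2\Phi\big(q(\vartheta)+E_c-\varsigma\big)\to0
\]
in the $C^2$ norm on $\{\vartheta\in\Sigma,\ |\vartheta|\le2R\}\times\{|\varsigma|\le1/2\}$.
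\end{lema}
\begin{proof}
Put $x=\sqrt\mu\,y$, $t=r/\sqrt\mu$, $\theta=\sqrt\mu\,\vartheta$ and $\lb=\mu E$, with $\vartheta\in\Sigma$, $|\vartheta|\le2R$ and $E\le1$. The equation becomes
\[
 y'=g_\mu(y)+p_\mu(\vartheta+\nu r)+E\,,\qquad
 g_\mu(y):=\frac{g(\sqrt\mu\,y)}\mu\,,\quad p_\mu(\vartheta):=\frac{p(\sqrt\mu\,\vartheta)}\mu\,.
\]
The right-hand side tends to $-y^2+r^2+q(\vartheta)+E$ in $C^2_{\rm loc}$. Moreover, $-g_\mu''\asymp1$, $|\nabla^2p_\mu|\le C$ and $|\nabla p_\mu(\vartheta+\nu r)|\le C(1+|r|)$. In particular, $y'\le-y^2/K+C(1+r^2)$. So a solution that stays in $\X/\sqrt\mu$ on $[r-1,r]$ satisfies $y(r)\le C(1+|r|)$, and one that does so on $[r,r+1]$ satisfies $y(r)\ge-C(1+|r|)$.

{\sc Step 1}. Take an entire solution in $\X/\sqrt\mu$ for $\vartheta=0$ and $E=E_c$. It satisfies $|y|\le C(1+|r|)$, and integration over $[0,1]$ shows that $E_c$ is bounded below. Along a subsequence, $E_c\to E$ and $y$ tends to a solution of $y'=-y^2+r^2+E$ with the same bound. For this limit, $\big(e^{-r^2}(y+r)\big)'\le(E+1)e^{-r^2}$. Integration over $\R$ gives $E\ge-1$.

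{\sc Step 2}. Let $E\in[-5/2,1]$ and $T\ge T_1$, and assume that $(-2T,0)$ contains no visit to $B_0$. Consider any solution with $x(-T)\in[0,x_+]$. We claim that it stays in $\X$ on $[-T,0]$, and that $y(0)-\Phi(q(\vartheta)+E)\to0$ uniformly in these data.

By the choice of $R$, \eqref{eq:5away} applies for $t\in[-T,-R/\sqrt\mu]$. Hence $y\ge0$ on the corresponding interval, and $1\le y\le C(1+|r|)$ on $[1-\sqrt\mu\,T,-R]$. Take any sequence of data with $\mu\to0$ and $q(\vartheta)+E\to e$. A subsequential limit solves $y'=-y^2+r^2+e$ on $(-\infty,-R]$ and satisfies $y\ge1$. So $\exp\int y$ solves Weber's equation and decays at $-\infty$, which means that $y=\psi_e'/\psi_e$. This function is finite on $[-R,0]$, and continuous dependence proves the claim.

Now take two consecutive visits to $B_0$ and $E=E_c-1$. By \eqref{eq:5spacing}, the claim and its time reversal apply to the solution that vanishes at the midpoint between them. So the interval between the two visits is safe. This proves $(\mathrm A_0)$.

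{\sc Step 3}. For the solution $U^{[-T_1,0]}$ we have $y\ge1$, and hence $g_\mu'(y)\le-c$, on $[-\sqrt\mu\,T_1,-R]$. Also, $y$ is uniformly bounded on $[-R,0]$. The first and second derivatives of $y$ with respect to $(\vartheta,E)$ vanish at the initial time and solve linear equations with coefficient $g_\mu'(y)$.

The inhomogeneous terms for the first derivatives are $O(1+|r|)$, and so are these derivatives. The inhomogeneous terms for the second derivatives are then $O(1+r^2)$. Dominated convergence in the variation of constants formula shows that all these derivatives converge, uniformly in $(\vartheta,E)$. So $y(0)-\Phi(q(\vartheta)+E)\to0$ in $C^2$. Subtracting the symmetric statement for $M^{[0,T_1]}$ completes the proof.
\end{proof}

\subsection{The induction}
The inductive step rests on three lemmas. The first one says that two solutions which are not extremely close are, on average, at a distance of order one.

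\begin{lema}\label{lm:5growth}
There is $\gamma_*>0$ with the following property. Let $n\ge1$, assume $(\mathrm A_j)$ for $0\le j\le n-2$, and let $|s(t)|\le s_{n-1}/2$. If two solutions in $\X$ satisfy $u-m\ge s_n$ on an interval $J$ of length $T_n$, then $\int_J(u-m)\,dt\ge\gamma_*T_n$.
\end{lema}
\begin{proof}
We prove the inequality with constants $\gamma_n$ by induction. Every interval of length $1/\mu$ contains a subinterval $J'$ of length $c/\mu$ on which the phase stays at distance at least $c$ from $0$. On $J'$, two fixed constants $\pm c'$ are lower solutions, so $D^{J'}\ge2c'$. For $n=1$ and $J'\subset J$, Lemma \ref{lm:2basic}(iii) gives
\[
 \int_{J'}(u-m)\,dt\ge\frac{2cc'}\mu-2K\log\frac W{\mu^2}\ge\frac{cc'}\mu\,.
\]
This provides $\gamma_1>0$, independent of $\mu$.

Assume the assertion for $n$, and let $J$, $u$ and $m$ satisfy the hypotheses for $n+1$. By \eqref{eq:5spacing}, $J$ contains at most one visit to $B_{n-1}$. So it contains at least $T_{n+1}/T_n-2$ nonoverlapping intervals $J'$ of length $T_n$ with no such visit in their interior. By \eqref{eq:5gap}, $D^{J'}\ge s_n$, and hence $\int_{J'}D^{J'}dt\ge\gamma_nT_n$. By Lemma \ref{lm:2basic}(iii), we can take
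\[
 \gamma_{n+1}:=(1-2s_n^a)\Big(\gamma_n-\frac{2K\log(W/s_{n+1})}{T_n}\Big)\,.
\]
The series $\sum s_n^a$ and $\sum\log(W/s_{n+1})/T_n$ tend to $0$ with $\mu$. So $\gamma_n\ge\gamma_*:=\gamma_1/2$ for all $n$.
\end{proof}
We put $\eta_n:=W\exp(-\gamma_*T_n/K)$. Given $N$, we have $\eta_n\le s_n^N$ for all $n\ge1$ if $\mu$ is small enough. The next lemma shows that the local gaps decide safety.

\begin{lema}\label{lm:5glue}
Assume $(\mathrm A_0),\dots,(\mathrm A_n)$ and $|s(t)|\le s_n/2$. Let $\hat s(t)$ be the maximum of $s$ on $[t-T_{n+1},t+T_{n+1}]$. If $\Gamma_{n+1}(\xi,\hat s(t))\ge2\eta_{n+1}$ whenever an interior point $t$ of $I$ is a visit to some $\xi\in B_n$, then $I$ is safe.
\end{lema}
\begin{proof}
By minimality of the base flow, we can enlarge $I$ to $[t_0,t_N]$, where $t_0<\dots<t_N$ are consecutive visits to $B_n$, without adding interior visits. Each $J=[t_k,t_{k+1}]$ is safe, has length at least $2T_{n+1}$, and satisfies \eqref{eq:5gap}. Let $y_k$ be the solution that equals $(U^J+M^J)/2$ at the midpoint of $J$.

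By \eqref{eq:2three}, $(y_k-M^J)/D^J$ increases. Hence $y_k-M^J\ge s_{n+1}$ on the right half of $J$, and $U^J-y_k\ge s_{n+1}$ on the left half. Lemmas \ref{lm:5growth} and \ref{lm:2basic}(ii) give
\begin{align*}
 y_k(t_{k+1})&\ge U^{[t_{k+1}-T_{n+1},\,t_{k+1}]}(t_{k+1})-\eta_{n+1}\,,\\
 y_k(t_k)&\le M^{[t_k,\,t_k+T_{n+1}]}(t_k)+\eta_{n+1}\,.
\end{align*}
If $0<k<N$ and $t_k$ is a visit to $\xi$, comparison with the constant overshoot $\hat s(t_k)$ yields
\[
 y_{k-1}(t_k)-y_k(t_k)\ge\Gamma_{n+1}(\xi,\hat s(t_k))-2\eta_{n+1}\ge0\,.
\]
So the functions $y_k$ together form a lower solution in $\X$ on $I$.
\end{proof}

\begin{lema}\label{lm:5close}
If $n\ge1$ and $(\mathrm A_0),\dots,(\mathrm A_{n-1})$ hold, then $\|\Gamma_{n+1}-\Gamma_n\|_{C^2(\mD_{n-1})}\le\sqrt{\eta_n}$.
\end{lema}
\begin{proof}
Let $(\xi,s)\in\mD_{n-1}$, $J:=[-T_{n+1},0]$ and $u:=U^J$. By \eqref{eq:5spacing} and \eqref{eq:5gap}, $D^J\ge s_n$. Lemmas \ref{lm:2basic}(i) and \ref{lm:5growth} give
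\begin{equation}\label{eq:5weights}
 \exp\int_t^{t'}g'(u)\le\frac W{s_n}\quad\text{for }t\le t'\text{ in }J\,,\qquad
 \exp\int_{-T_n}^0g'(u)\le\frac{\eta_n}{s_n}\,.
\end{equation}
For $\varrho\in[0,1]$, let $y_\varrho$ be the solution on $[-T_n,0]$ with initial value $(1-\varrho)u(-T_n)+\varrho x_+$. Since $y_\varrho\ge u$ and $g'$ decreases, \eqref{eq:5weights} also holds for $y_\varrho$ on this interval.

We have $T_{n+1}\le1/s_n$. So the variational equations and the first inequality in \eqref{eq:5weights} bound the first and second derivatives of $u$, and then those of $y_\varrho$, with respect to $(\xi,s)$ by $s_n^{-C}$. Finally,
\[
 U^{[-T_n,0]}(0)-u(0)=\big(x_+-u(-T_n)\big)\int_0^1\exp\Big(\int_{-T_n}^0g'(y_\varrho)\,dt\Big)\,d\varrho\,.
\]
As $g$ is $C^3$, we can differentiate this formula twice. Every resulting term contains the exponential as a factor, so the $C^2$ norm is at most $s_n^{-C}\eta_n\le\sqrt{\eta_n}/2$. The same holds for $M$.
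\end{proof}

\begin{proof}[Proof of Theorem \ref{th:5main}]
{\sc Step 1}. We construct the balls. Assume that $B_0,\dots,B_n$ have been chosen and that $(\mathrm A_0),\dots,(\mathrm A_n)$ hold. Let
\[
 Z_n:=\{\xi\in B_n:\ \Gamma_{n+1}(\xi,s_{n+1})<2\eta_{n+1}\}\,.
\]
By Lemma \ref{lm:5glue}, an interval with no visit to $Z_n$ in its interior is safe for the overshoot $s_{n+1}$. By \ref{f3}, $Z_n$ is therefore nonempty. We claim that the inequalities
\begin{equation}\label{eq:5convex}
 H\le\sqrt\mu\,\nabla^2_\xi\Gamma_{n+1}\le2H\ \text{ on }\Sigma\,,\qquad
 1\le-\sqrt\mu\,\partial_s\Gamma_{n+1}\le2
\end{equation}
hold on $\operatorname{conv}(Z_n)\times[0,s_{n+1}]$, and on all of $\mD_n$ if $n\ge1$.

Let $n=0$ and $\sqrt\mu\,\vartheta\in Z_0$. Lemma \ref{lm:5first} gives $q(\vartheta)+E_c\le-1+o(1)$ and $E_c\ge-1-o(1)$. Hence $E_c\to-1$ and $\vartheta\to0$, uniformly on $Z_0$. So $|\xi|=o(\sqrt\mu)$ and $|s|=o(\mu)$ on $\operatorname{conv}(Z_0)\times[0,s_1]$, and also on $\mD_1$ for any choice of $\xi_1\in Z_0$. On these two sets, Lemma \ref{lm:5first} yields
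\[
 \sqrt\mu\,\nabla_\xi^2\Gamma_1=\sqrt\pi\,H+o(1)\,,\qquad
 -\sqrt\mu\,\partial_s\Gamma_1=\sqrt\pi+o(1)\,.
\]
This proves the claim for $n=0$. For $n\ge1$, Lemma \ref{lm:5close} gives $\|\Gamma_{n+1}-\Gamma_1\|_{C^2(\mD_n)}\le\sum_{k\ge1}\sqrt{\eta_k}=o(1)$, and the claim follows as well.

By \eqref{eq:5convex}, every $\xi\in Z_n$ satisfies
\begin{equation}\label{eq:5small}
 0\le\Gamma_{n+1}(\xi,0)\le2\eta_{n+1}+2s_{n+1}/\sqrt\mu\le3s_{n+1}/\sqrt\mu\,.
\end{equation}
For $\xi,\xi'\in Z_n$, strong convexity then gives
\[
 0\le\sqrt\mu\;\Gamma_{n+1}\Big(\frac{\xi+\xi'}2,0\Big)\le3s_{n+1}-\frac{q(\xi-\xi')}4\,.
\]
By the choice of $R$, the diameter of $Z_n$ is at most $R\sqrt{s_{n+1}}$. We take any $\xi_{n+1}\in Z_n$. Then $Z_n\subset B_{n+1}$, so $(\mathrm A_{n+1})$ holds.

{\sc Step 2}. We prove that the fold is nonsmooth. Let $G$ be the set of phases for which, for every $n\ge1$, the interval $[-T_{n+1},T_{n+1}]$ contains no visit to $B_{n-1}$. By \eqref{eq:5spacing}, the complement of $G$ has measure at most $\sum_{n\ge1}2T_{n+1}/T_{n+2}<1$.

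Let $\theta\in G$ and $s=0$, and put $d_n:=D^{[-T_n,T_n]}(0)$. By \eqref{eq:5away}, the constants $\pm\sqrt\mu$ are lower solutions on $[-T_1,T_1]$, so $d_1\ge2\sqrt\mu$. By \eqref{eq:5gap} and Lemmas \ref{lm:5growth} and \ref{lm:2basic}(ii), $d_{n+1}\ge d_n-2\eta_n$. Hence $D_0(\theta)=\lim d_n\ge\sqrt\mu$. The set $\{D_0>0\}$ is invariant and has positive measure, so it has full measure.

{\sc Step 3}. We pass to the limit. From now on $\mu$ is fixed and the constants may depend on it. Let $\xi_*:=\lim\xi_n$. Then $|\xi_*-\xi_n|\le\frac32R\sqrt{s_n}$, and the sets $\mD_n$ shrink to $(\xi_*,0)$. By Lemma \ref{lm:5close}, the limits
\[
 \mathsf H:=\lim\nabla_\xi^2\Gamma_n(\xi_*,0)\,,\qquad
 \mathsf a:=-\lim\partial_s\Gamma_n(\xi_*,0)
\]
exist. Comparing $\Gamma_{n+1}$ with $\Gamma_k$ for a large fixed $k$, we see that $\nabla_\xi^2\Gamma_{n+1}-\mathsf H$ and $\partial_s\Gamma_{n+1}+\mathsf a$ tend to $0$ uniformly on $\mD_n$. We define $Q(\zeta):=\mathsf H\zeta\cdot\zeta/(2\mathsf a)$. By \eqref{eq:5convex}, $\mathsf a>0$ and $Q\ge q/2$.

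The function $\Gamma_n(\cdot,0)$ is nonnegative on $2B_n$ and has bounded Hessian there. By \eqref{eq:5small}, it is $O(s_n)$ at $\xi_n$. So its gradient is $O(\sqrt{s_n})$ on $2B_n$. Thus $\Gamma_n(\xi_*,0)$ and $\nabla_\xi\Gamma_n(\xi_*,0)$ tend to $0$. By Lemma \ref{lm:5close}, their values for the index $n+1$ are $O(\sum_{k>n}\sqrt{\eta_k})=o(s_{n+1})$. Taylor's formula now gives, uniformly on $\mD_n$ as $n\to\infty$,
\begin{equation}\label{eq:5normal}
 \Gamma_{n+1}(\xi_*+\zeta,s)=\mathsf a\,\big(Q(\zeta)-s\big)+o\big(Q(\zeta)+|s|+s_{n+1}\big)\,.
\end{equation}

{\sc Step 4}. Given a small $S$, choose $n$ with $s_{n+1}/2<S\le s_n/2$. Then $T_{n+1}\le\mu^{-1}S^{-2a}\le\ell_S$ and $\eta_{n+1}=o(S)$.

In case (i), $q(\zeta)\le2S\le s_n$. So $|\zeta|\le R\sqrt{s_n}/2$ and $\xi_*+\zeta\in2B_n$. By \eqref{eq:5normal},
\[
 \Gamma_{n+1}(\xi_*+\zeta,s^-(t))\le-\mathsf a\beta S+o(S)<0\,.
\]
Hence $[t-T_{n+1},t+T_{n+1}]$ is a collapse interval for the constant overshoot $s^-(t)$, and therefore for the given one.

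In case (ii), each interior visit $t$ to a point $\xi_*+\zeta\in B_n$ has $Q(\zeta)>s^+(t)+\beta S$. Considering separately $Q(\zeta)\le2S$ and $Q(\zeta)>2S$, we get $Q(\zeta)-s^+(t)\ge\beta(Q(\zeta)+S)/3$. By \eqref{eq:5normal},
\[
 \Gamma_{n+1}(\xi_*+\zeta,s^+(t))\ge\mathsf a\beta S/4\ge2\eta_{n+1}\,.
\]
Since $\hat s(t)\le s^+(t)$, Lemma \ref{lm:5glue} shows that the interval is safe.
\end{proof}

\begin{nota}\label{rm:5fuhrmann}
Up to a constant factor in the parameter, the family in \cite[Section 2]{fuhrmann} is
\[
 x'=-bx^2+b-\beta\,b\,h(\theta+\nu t)\,,
\]
with $b$ large, $\nu$ Diophantine, and $h$ a radial bump function with values in $[0,1]$. Let instead $h\colon\T^d\to[0,1]$ be any $C^2$ function with a unique nondegenerate global maximum, equal to $1$. Put $x=\sqrt\beta\,y$ and multiply time by $b\sqrt\beta$. This gives \eqref{eq:5slow} with $g(y)=-y^2$, $p=1-h$, $\mu=1/(b\sqrt\beta)$ and $\lb=1/\beta-1$, on any large interval $\X$.

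At the last value of $\beta$ for which bounded solutions exist, we have $\beta\ge1$ and $\lb=\lb_c$, because for $\lb>\lb_c$ there is a hyperbolic pair, which persists. So $\mu\le1/b$, and Theorem \ref{th:5main} shows that the bifurcation is nonsmooth for all large $b$.
\end{nota}

\subsection{An example of critical transition without early warning}
Consider the bistable equation
\begin{equation}\label{eq:5cubic}
 x'=x-x^3+\sum_{j=1}^da_j\cos\big(2\pi(\theta_j+\mu\nu_jt)\big)+\lb\,,
\end{equation}
with $a_j\ne0$, $\sum|a_j|<1/(3\sqrt3)$ and $\nu_j=2^{(j-1)/d}$. It has the same form as the model simulated in \cite[Section 4.2]{dno}, with slow forcing and any number of frequencies. The vector $\nu$ is badly approximable. Conditions \ref{a1}, \ref{a2} and \ref{a3} hold on $\X=[x_-,2]$ for a small $x_->0$.

For $\lb$ slightly above $\lb_c$, the copy $m_\delta$ is hyperbolic repulsive. So the bifurcation diagram is S-shaped, $m_\delta=\mm_\lb$, $u_\delta=\muk_\lb$ and $\lb_-\le\lb_c$. If $\lb_-<\lb_c$, then $\mm_{\lb_c}=m_0$ would be a hyperbolic copy in the interior of $\X$. It would persist for smaller $\lb$, against the definition of $\lb_c$. Hence $\lb_c=\lb_-$, which is a jump bifurcation point by \cite[Theorem 4.13]{dno}.

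Let $\mu$ be small. Corollary \ref{co:4laws} and Theorem \ref{th:5laws} show that an overshoot $s$ is typically survived for a time of order $s^{-(d-1)/2}$, and that a drift of speed $\ep$ produces the transition with a delay of order $\ep^{2/(d+1)}$. With $d\ge6$, the upper state of \eqref{eq:5cubic} reaches the jump with a recovery rate bounded away from zero, a bounded susceptibility and a bounded variance.

These three signals are averages over the phase, and $\mV$ refers to the linearized equation. Indicators based on rare events, such as the extreme finite-time Lyapunov exponents of \cite{rfj}, may still detect the bifurcation. We have not decided whether the variance must diverge for $d=4$ and $d=5$.

\begin{thebibliography}{99}
\bibitem{aj} V.~Anagnostopoulou, T.~J\"ager. Nonautonomous saddle-node bifurcations: random and deterministic forcing. \emph{J. Differential Equations} {\bf 253}, 379--399 (2012).
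\bibitem{bbb} M.~Berti, L.~Biasco, P.~Bolle. Drift in phase space: a new variational mechanism with optimal diffusion time. \emph{J. Math. Pures Appl.} {\bf 82}, 613--664 (2003).
\bibitem{bjerklov} K.~Bjerkl\"ov. Positive Lyapunov exponents for continuous quasiperiodic Schr\"odinger equations. \emph{J. Math. Phys.} {\bf 47}, 022702 (2006).
\bibitem{bs} K.~Bjerkl\"ov, M.~Saprykina. Universal asymptotics in hyperbolicity breakdown. \emph{Nonlinearity} {\bf 21}, 557--586 (2008).
\bibitem{cassels} J.W.S.~Cassels. \emph{An Introduction to Diophantine Approximation}. Cambridge University Press, 1957.
\bibitem{cfks} H.L.~Cycon, R.G.~Froese, W.~Kirsch, B.~Simon. \emph{Schr\"odinger Operators}. Springer, Berlin, 1987.
\bibitem{dlo} J.~Due\~nas, I.P.~Longo, R.~Obaya. Rate-induced tracking for concave or d-concave transitions in a time-dependent environment with application in ecology. \emph{Chaos} {\bf 33}, 123113 (2023).
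\bibitem{dno1} J.~Due\~nas, C.~N\'u\~nez, R.~Obaya. Bifurcation theory of attractors and minimal sets in d-concave nonautonomous scalar ordinary differential equations. \emph{J. Differential Equations} {\bf 361}, 138--182 (2023).
\bibitem{dno5} J.~Due\~nas, C.~N\'u\~nez, R.~Obaya. Saddle--node bifurcations for concave in measure and d-concave in measure skewproduct flows with applications to population dynamics and circuits. \emph{Commun. Nonlinear Sci. Numer. Simul.} {\bf 142}, 108577 (2025).
\bibitem{dno} J.~Due\~nas, C.~N\'u\~nez, R.~Obaya. Loss-of-hyperbolicity and jump bifurcations in scalar nonautonomous d-concave ODEs. arXiv:2607.07212 (2026).
\bibitem{ft} J.-L.~Figueras, T.~Ohlson Timoudas. Sharp $\frac12$-H\"older continuity of the Lyapunov exponent at the bottom of the spectrum for a class of Schr\"odinger cocycles. \emph{Discrete Contin. Dyn. Syst.} {\bf 40} (2020).
\bibitem{fsw} J.~Fr\"ohlich, T.~Spencer, P.~Wittwer. Localization for a class of one dimensional quasi-periodic Schr\"odinger operators. \emph{Comm. Math. Phys.} {\bf 132}, 5--25 (1990).
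\bibitem{fuhrmann} G.~Fuhrmann. Non-smooth saddle-node bifurcations III: strange attractors in continuous time. \emph{J. Differential Equations} {\bf 261}, 2109--2140 (2016); arXiv:1512.08763.
\bibitem{gsv} M.~Goldstein, W.~Schlag, M.~Voda. On the spectrum of multi-frequency quasiperiodic Schr\"odinger operators with large coupling. \emph{Invent. Math.} {\bf 217}, 603--701 (2019).
\bibitem{haberman} R.~Haberman. Slowly varying jump and transition phenomena associated with algebraic bifurcation problems. \emph{SIAM J. Appl. Math.} {\bf 37}, 69--106 (1979).
\bibitem{jm} R.~Johnson, J.~Moser. The rotation number for almost periodic potentials. \emph{Comm. Math. Phys.} {\bf 84}, 403--438 (1982).
\bibitem{kuehn} C.~Kuehn. A mathematical framework for critical transitions: bifurcations, fast--slow systems and stochastic dynamics. \emph{Phys. D} {\bf 240}, 1020--1035 (2011).
\bibitem{loos} I.P.~Longo, R.~Obaya, A.M.~Sanz. Tracking nonautonomous attractors in singularly perturbed systems of ODEs with dependence on the fast time. \emph{J. Differential Equations} {\bf 414}, 609--644 (2025).
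\bibitem{mr} E.F.~Mishchenko, N.Kh.~Rozov. \emph{Differential Equations with Small Parameters and Relaxation Oscillations}. Plenum, New York, 1980.
\bibitem{no} C.~N\'u\~nez, R.~Obaya. A non-autonomous bifurcation theory for deterministic scalar differential equations. \emph{Discrete Contin. Dyn. Syst. Ser. B} {\bf 9}, 701--730 (2008).
\bibitem{rfj} F.~Remo, G.~Fuhrmann, T.~J\"ager. On the effect of forcing on fold bifurcations and early-warning signals in population dynamics. \emph{Nonlinearity} {\bf 35} (2022); arXiv:1904.06507.
\bibitem{rks} P.~Ritchie, \"O.~Karabacak, J.~Sieber. Inverse-square law between time and amplitude for crossing tipping thresholds. \emph{Proc. R. Soc. A} {\bf 475}, 20180504 (2019).
\bibitem{scheffer} M.~Scheffer et al. Early-warning signals for critical transitions. \emph{Nature} {\bf 461}, 53--59 (2009).
\bibitem{sinai} Ya.G.~Sinai. Anderson localization for one-dimensional difference Schr\"odinger operator with quasiperiodic potential. \emph{J. Stat. Phys.} {\bf 46}, 861--909 (1987).
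\bibitem{zke} J.~Zhu, R.~Kuske, T.~Erneux. Tipping points near a delayed saddle node bifurcation with periodic forcing. \emph{SIAM J. Appl. Dyn. Syst.} {\bf 14}, 2030--2068 (2015).
\end{thebibliography}
\end{document}
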